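# Short Proofs for Sparse Dictionary Learning and $k$-Means: PTAS and Turnstile Lower Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Dexter, Drineas, Woodruff and Yasuda gave the first polynomial time approximation scheme (PTAS) for sparse dictionary learning. They also proved an $\tilde\Omega(n/\epsilon)$ space lower bound for turnstile $k$-means clustering when the assignment of the points must be output. We give short proofs of both theorems, in slightly stronger forms. The PTAS is deterministic and needs neither a coreset nor a bound on the bit length of the entries. The lower bound, now $\Omega(n/\epsilon)$, comes from a direct reduction from a single instance of multi-party set disjointness. It uses no information complexity calculation, planted centers or net argument.

## 1 Introduction

Sparse dictionary learning and $k$-means clustering both summarize $n$ points by $k$ vectors. They differ in how a point may use those vectors. Throughout, $A\in\mathbb R^{n\times d}$ is the input and $a^1,\dots,a^n$ are its rows.

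**Definition 1.1 ($r$-sparse dictionary learning).** A solution consists of a dictionary $D\in\mathbb R^{k\times d}$ and a matrix $X\in\mathbb R^{n\times k}$ with at most $r\le k$ nonzero entries per row. Its cost is $\mathrm{cost}(X,D)=\|XD-A\|_F^2$.

**Definition 1.2 (Euclidean $k$-means clustering).** A solution consists of centers $C\in\mathbb R^{k\times d}$ and an assignment $X\in\mathbb R^{n\times k}$, each row of which is a standard basis vector. Its cost is $\|XC-A\|_F^2$.

In either problem, $\mathsf{OPT}$ is the infimum of the cost. A solution is *$(1+\epsilon)$-approximate* if its cost is at most $(1+\epsilon)\mathsf{OPT}$.

Dexter, Drineas, Woodruff and Yasuda [DDWY23] studied these problems offline and on streams. They single out two results as their main ones: a PTAS, and the streaming lower bound displayed in their introduction. We reprove both, by arguments that can be read independently. We are not aware of other proofs of either result.

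### 1.1 Our contributions

#### 1.1.1 PTAS for dictionary learning

The algorithm of [DDWY23] reduces the dimension by sketching and then applies a projective clustering coreset [TWZ+22]. It guesses a support for each coreset point and solves a polynomial system with separate unknowns for each point. The coreset keeps the number of guesses and unknowns manageable, and its size depends on the bit length of the entries.

We show that the coreset is unnecessary. All points with the same support obtain their optimal coefficients from one linear map, so a constant number of unknowns describes the entire solution. The relevant choices of supports can then be listed in polynomial time. The resulting algorithm (Theorem 2.1) is polynomial in the encoding length of any rational input, which answers the first open question of [DDWY23].

The ingredients have well-known precedents. Listing clusterings through the cells of an arrangement is due to Inaba, Katoh and Imai [IKI94]. Using pseudoinverses as unknowns appears in work on nonnegative matrix factorization [AGKM12], and [RSW16] reduces the number of unknowns in a related way. Restricting to the span of a few rows follows [DMM06, DRVW06].

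#### 1.1.2 Clustering on streams

**Definition 1.3 (Turnstile stream).** The matrix $A$ starts at zero, and each stream item adds a number to one entry. An algorithm reads the stream in one or more passes and computes its output from its final memory state.

**Theorem 1.4 (Informal version of Theorem 3.1).** *Let $k=d=\lceil\epsilon^{-1}\ln(1/\epsilon)\rceil$ and $n\ge d^2$. Computing the centers and assignment of a $(1+\epsilon)$-approximate $k$-means solution in a constant number of passes over a turnstile stream requires $\Omega(n/\epsilon)$ bits of space.*

The proof in [DDWY23] builds an information complexity bound for a search problem on one row and extends it to $n$ rows by a direct sum argument. It then forces the clustering to solve the search problem. That step uses planted centers, a net argument, and a separate analysis of centers that stray from the planted ones.

We keep their idea of using $t=\Theta(\sqrt{\log d})$ players, so that an intersection becomes a spike of height $t$ among bounded entries. We replace the rest by two observations.

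1. A single disjointness instance can be spread over the whole matrix and hidden among decoy intersections. By symmetry, an algorithm that finds a constant fraction of the spikes finds the real one with constant probability. Hiding a real witness among artificial ones goes back to Raz and Wigderson [RW92].
2. One inequality shows that the large entries of any nearly optimal $XC$ form a short list containing a constant fraction of the spikes. We never need to locate the centers.

Apart from textbook facts, we rely on two outside tools: algorithms for the first-order theory of the reals, and the lower bound for multi-party disjointness. Versions of both are also used in [DDWY23]. We use no lemma of that paper.

## 2 A deterministic PTAS for sparse dictionary learning

### 2.1 PTAS for $r$-sparse dictionary learning

**Theorem 2.1.** *Let $A$ and $\epsilon\in(0,1)$ be rational, with total encoding length $B$. Suppose that $\mathsf{OPT}$ is positive or is attained. Then Algorithm 1 returns a solution of the $r$-sparse dictionary learning problem with*
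$$\|XD-A\|_F\le(1+\epsilon)\sqrt{\mathsf{OPT}}.$$
*It is deterministic and runs in time $2^{\mathrm{poly}(v)}n^{O(v)}B^{O(1)}$, where $v=O(k^{r+2}/\epsilon)$. This is polynomial when $k$, $r$ and $\epsilon$ are fixed.*

The hypothesis on $\mathsf{OPT}$ excludes only inputs for which no such solution exists. The output consists of exactly represented real algebraic numbers. For fixed $\epsilon$, our exponent of $n$ is $O(k^{r+2})$, compared with $(8k^{3r})^{O(k^{2r+1})}$ in [DDWY23]. The proofs for this section are in Appendix A.

### 2.2 Reducing the number of unknowns

Set $s=\lceil12k^2/\epsilon\rceil$. We first restrict the dictionary to the span of $s$ input points.

**Lemma 2.2.** *For every $X\in\mathbb R^{n\times k}$ and $D\in\mathbb R^{k\times d}$, there are a matrix $V$ consisting of $s$ rows of $A$, with repetitions allowed, and a matrix $R\in\mathbb R^{k\times s}$ such that*
$$\|XRV-A\|_F^2\le(1+\epsilon)\|XD-A\|_F^2 .$$

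Fix such a matrix $V$. A *support* is an $r$-element set $S\subseteq[k]$, and $R_S$ denotes the rows of $R$ indexed by $S$. Our unknowns $w$ are the entries of $R$ and of one matrix $W_S\in\mathbb R^{s\times r}$ for each support. Their number is
$$v=ks+\tbinom kr rs\le2k^rs.$$
Define polynomials of degree at most four by
$$f_{i,S}(w)=\|a^iV^\top W_SR_SV-a^i\|_2^2 .$$

Any $w$ and any supports $S_1,\dots,S_n$ describe a solution. Its dictionary is $RV$, and row $i$ of its coefficient matrix has the entries $a^iV^\top W_{S_i}$ in positions $S_i$ and zeros elsewhere. Its cost is exactly $\sum_i f_{i,S_i}(w)$. The next lemma says that solutions of this form lose nothing.

**Lemma 2.3.** *For every $R$ and every $X$ with $r$-sparse rows, some $w$ satisfies*
$$\sum_i\min_S f_{i,S}(w)\le\mathrm{cost}(X,RV).$$

### 2.3 Algorithm for sparse dictionary learning

**Fact 2.4** ([Ren92]; [BPR06, Chapters 13 and 14]). *Consider rational polynomials of degree at most four in $v$ variables, and let $B$ bound the encoding length of the input.*

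*(a) The sign vectors in $\{-,0,+\}^\ell$ that $\ell$ given polynomials realize on $\mathbb R^v$ can be listed in time $(2\ell)^{O(v)}B^{O(1)}$.*

*(b) Given one polynomial $F$ and a rational $\epsilon$, one can find a point $w$ with $F(w)\le(1+\epsilon)F(w')$ for all $w'\in\mathbb R^v$, or report that none exists, in time $2^{\mathrm{poly}(v)}B^{O(1)}$. The point is represented exactly in a real number field of degree $2^{\mathrm{poly}(v)}$. Two values $F(w)$ obtained in this way can be compared within the same time bound.*

Part (b) is the elimination of one block of quantifiers, followed by the computation of a sample point.

**Algorithm 1 (PTAS for $r$-sparse dictionary learning).**

1. For each matrix $V$ consisting of $s$ rows of $A$, list the sign vectors realized by the polynomials $f_{i,S}-f_{i,S'}$, where $i\in[n]$ and $S,S'$ are supports.
2. Each sign vector orders the values $f_{i,S}$ for every $i$. Let $S_i$ be a support that is smallest in this order, and form $F=\sum_i f_{i,S_i}$.
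3. Apply Fact 2.4(b) to each such $F$. Whenever it returns a point $w$, record the solution described by $w$ and $S_1,\dots,S_n$.
4. Return the cheapest recorded solution.

## 3 Streaming lower bound for Euclidean $k$-means clustering

**Theorem 3.1.** *Let $k=d$ be at least a sufficiently large constant, let $n\ge d^2$, and let $0<\epsilon\le5(\ln d)/d$. Suppose that a $p$-pass turnstile algorithm outputs a $(1+\epsilon)$-approximate solution $(X,C)$ with probability at least $2/3$ on every stream. Then it uses*
$$\Omega\!\left(\frac{nd}{p\log d}\right)$$
*bits of space. This holds even if all updates are nonnegative.*

Taking $d=\lceil\epsilon^{-1}\ln(1/\epsilon)\rceil$ gives Theorem 1.4. The hypotheses cover the formal theorem of [DDWY23], which takes $\epsilon=(\log(kd)+10)/(d+(t-1)^2)$ and whose instance requires $n\ge32d^2\log(d/\delta)$ for a failure probability $\delta$. We outline the argument here and give the proof in Appendix B.

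**The hard instance: one intersection among decoys.** The $t$ players hold a disjointness instance of length $\Theta(nd)$. Each appends $n-1$ ones to their vector, creating $n-1$ decoy intersections. They scatter the coordinates randomly over a matrix and attach random signs. If the instance has an intersection, the sum of their matrices has $n$ spikes of magnitude $t$, and all other entries lie in $\{0,\pm1\}$. The stream does not reveal which spike is real.

**Cost calculations.** Compare a clustering with the solution that sends every point to the origin. Fitting the spikes saves $\Omega(nt^2)$. Fitting random signs saves only $O(n\log d)$, and the approximation error is also $O(n\log d)$. When $t^2$ is a large multiple of $\log d$, every nearly optimal solution must therefore fit many spikes. Its large entries give $O(n)$ candidate positions, which the players check directly.

## 4 Open directions

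1. Can sparse dictionary learning be approximated in time $g(k,\epsilon)B^{O(1)}$, for some function $g$ and an absolute exponent?
2. Can the gap between $n/\epsilon$ and the $\tilde O(n/\epsilon^2)$ term in the streaming upper bound of [DDWY23] be closed? This question was raised there and is not resolved here.
3. What is the space complexity when $k=d=\tilde\Theta(1/\epsilon)$ and $d\ll n\ll d^2$? Neither proof of the lower bound covers this range.

## References

- [AGKM12] S. Arora, R. Ge, R. Kannan, A. Moitra. Computing a nonnegative matrix factorization – provably. STOC 2012.
- [BJKS04] Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *J. Comput. Syst. Sci.* 68, 2004.
- [BPR06] S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.
- [DDWY23] G. Dexter, P. Drineas, D. P. Woodruff, T. Yasuda. Sketching algorithms for sparse dictionary learning: PTAS and turnstile streaming. NeurIPS 2023. arXiv:2310.19068.
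- [DMM06] P. Drineas, M. W. Mahoney, S. Muthukrishnan. Sampling algorithms for $\ell_2$ regression and applications. SODA 2006.
- [DRVW06] A. Deshpande, L. Rademacher, S. Vempala, G. Wang. Matrix approximation and projective clustering via volume sampling. *Theory of Computing* 2, 2006.
- [Gro09] A. Gronemeier. Asymptotically optimal lower bounds on the NIH-multi-party information complexity of the AND-function and disjointness. STACS 2009.
- [IKI94] M. Inaba, N. Katoh, H. Imai. Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering. SoCG 1994.
- [Jay09] T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. RANDOM 2009.
- [New91] I. Newman. Private vs. common random bits in communication complexity. *Inf. Process. Lett.* 39, 1991.
- [Ren92] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, I–III. *J. Symbolic Comput.* 13, 1992.
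- [RSW16] I. Razenshteyn, Z. Song, D. P. Woodruff. Weighted low rank approximations with provable guarantees. STOC 2016.
- [RW92] R. Raz, A. Wigderson. Monotone circuits for matching require linear depth. *J. ACM* 39, 1992.
- [TWZ+22] M. Tukan, X. Wu, S. Zhou, V. Braverman, D. Feldman. New coresets for projective clustering and applications. AISTATS 2022.

## Appendix A: Proofs for Section 2

### A.1 Reducing the number of unknowns

The first proof is the standard leverage score argument [DMM06]. Since we only need existence, Markov's inequality suffices.

**Proof of Lemma 2.2.** The case $X=0$ is trivial. Otherwise, let $U\in\mathbb R^{n\times\rho}$, with $\rho\le k$, be an orthonormal basis of the column space of $X$. Write $H=A-UU^\top A$. Then $U^\top H=0$ and $\|H\|_F\le\|XD-A\|_F$.

Let $u_i$ be row $i$ of $U$, and draw an index $i$ with probability $\theta_i=\|u_i\|_2^2/\rho$. Let $Z$ be the average of $s$ independent copies of the $\rho\times n$ matrix $u_i^\top e_i^\top/\theta_i$. Then $\mathbb EZ=U^\top$. For any matrix $G$ with rows $g_1,\dots,g_n$,
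$$\mathbb E\|ZG-U^\top G\|_F^2\le\frac1s\sum_{i:\theta_i>0}\frac{\|u_i\|_2^2\|g_i\|_2^2}{\theta_i}\le\frac ks\|G\|_F^2 .$$
Apply this with $G=U$ and with $G=H$. By Markov's inequality, each of the bounds
$$\|ZU-I\|_F^2\le\tfrac14,\qquad\|ZH\|_F^2\le\tfrac\epsilon4\|H\|_F^2$$
fails with probability at most $1/3$. Fix an outcome satisfying both, and let $V$ consist of the sampled rows of $A$. The first bound makes $ZU$ invertible, with $\|(ZU)^{-1}\|_2\le2$.

Put $Y=U(ZU)^{-1}ZA$. The columns of $U$ lie in the column space of $X$, and the rows of $ZA$ lie in the row space of $V$. Hence $Y=XRV$ for some $R$. Substituting $A=UU^\top A+H$ gives $Y-A=U(ZU)^{-1}ZH-H$. The two terms are orthogonal, so
$$\|Y-A\|_F^2=\|(ZU)^{-1}ZH\|_F^2+\|H\|_F^2\le(1+\epsilon)\|H\|_F^2.\qquad\blacksquare$$

**Proof of Lemma 2.3.** Keep the given $R$, write $D_S=R_SV$, and set $W_S=R_S^\top(D_SD_S^\top)^\dagger$. Then
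$$V^\top W_SR_SV=D_S^\top(D_SD_S^\top)^\dagger D_S$$
is the orthogonal projection onto the row space of $D_S$. Thus $f_{i,S}(w)$ is the squared distance from $a^i$ to that space. Row $i$ of $XRV$ lies in one of these spaces, so its squared error is at least $\min_Sf_{i,S}(w)$. Sum over $i$. $\blacksquare$

### A.2 Proof of Theorem 2.1

*Correctness.* Take any solution $(X,D)$. Lemmas 2.2 and 2.3 give $V$ and $w$ such that
$$\sum_i\min_Sf_{i,S}(w)\le(1+\epsilon)\,\mathrm{cost}(X,D).$$
Step 1 lists the sign vector realized at $w$. For the polynomial $F$ formed from that sign vector, the left side equals $F(w)$. The algorithm forms only finitely many polynomials, so one of them satisfies $\inf F\le(1+\epsilon)\mathsf{OPT}$.

Every value of $F$ is the cost of a solution. If $\mathsf{OPT}>0$, it follows that $\inf F>0$, so the point sought in Step 3 exists. The recorded solution then has cost at most $(1+\epsilon)^2\mathsf{OPT}$.

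If $\mathsf{OPT}=0$ is attained, start with an optimal $(X,D)$. The resulting $F$ has a zero, so Step 3 records a solution of cost zero. In both cases, taking square roots gives the claimed guarantee.

*Time complexity.* There are $n^s\le n^v$ choices of $V$. For each, Fact 2.4(a) is applied to at most $nv^2$ polynomials, whose coefficients have $B^{O(1)}$ bits. Each listed sign vector leads to one call to Fact 2.4(b). The total time is $2^{\mathrm{poly}(v)}n^{O(v)}B^{O(1)}$. $\blacksquare$

## Appendix B: Proof of the $\Omega(n/\epsilon)$ lower bound for $k$-means clustering

Assume the hypotheses of Theorem 3.1, and set
$$t=\lceil20\sqrt{\ln d}\,\rceil,\qquad q=\lfloor(d-1)/2\rfloor .$$
Since $d$ is large, $t^2\le d/2$. We write $\langle\cdot,\cdot\rangle$ for the entrywise inner product of matrices.

### B.1 Set disjointness

In $t$-party disjointness, player $l$ holds $x^l\in\{0,1\}^m$. The sum $\sum_lx^l$ is promised to have one of two forms:

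- *Disjoint:* every entry is $0$ or $1$.
- *Intersecting:* one entry is $t$, and every other entry is $0$ or $1$.

The players communicate on a shared blackboard and must decide which case holds.

**Fact B.1** ([Gro09, Jay09]). *There is a constant $\delta_0>0$ such that every randomized protocol for this problem with error at most $\delta_0$ communicates $\Omega(m/t)$ bits.*

Public coins may be used, since they can be removed at a cost of $O(\log(mt))$ bits and an arbitrarily small constant increase in error [New91]. The earlier bound $\Omega(m/t^2)$ of [BJKS04] would already give the $\tilde\Omega(n/\epsilon)$ theorem by the same reduction.

### B.2 Cost calculations

A routine union bound shows that no clustering correlates well with random signs.

**Lemma B.2.** *Let $N\in\mathbb R^{n\times d}$ have independent entries, each either identically zero or a uniform sign. With probability at least $9/10$, every assignment $X$ and all centers $C$ satisfy*
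$$\langle N,XC\rangle\le\sqrt{8n\ln d}\;\|XC\|_F .$$

*Proof.* Fix $X$. For each nonempty cluster $S_l$ and each column $j$, put $\xi_{lj}=|S_l|^{-1/2}\sum_{i\in S_l}N_{ij}$. By Cauchy–Schwarz, for every $C$,
$$\langle N,XC\rangle=\sum_{l,j}\xi_{lj}\,|S_l|^{1/2}C_{lj}\le\|\xi\|_F\|XC\|_F .$$
The $\xi_{lj}$ are independent, and there are at most $d^2\le n$ of them. Each satisfies $\mathbb Ee^{\lambda\xi_{lj}}\le e^{\lambda^2/2}$ for all real $\lambda$. With an independent standard Gaussian $g$, this gives
$$\mathbb Ee^{\xi_{lj}^2/4}=\mathbb Ee^{g\xi_{lj}/\sqrt2}\le\mathbb Ee^{g^2/4}=\sqrt2 .$$
By Markov's inequality, $\Pr[\|\xi\|_F^2>8n\ln d]\le2^{n/2}d^{-2n}$. Summing over the $d^n$ assignments bounds the failure probability by $(\sqrt2/d)^n\le1/10$. $\blacksquare$

**Definition B.3 (Spiked matrix).** Let $z\in\{0,1,t\}^{nq}$ have exactly $n$ entries equal to $t$. Place its entries in the cells $[n]\times[q]$ by a uniformly random bijection. Multiply each cell by an independent uniform sign, and append $d-q$ zero columns. Call the result $A$, and call its $n$ cells of magnitude $t$ *spikes*.

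For a solution $(X,C)$, define its *list* of cells by
$$L=\{u\in[n]\times[d]:|(XC)_u|\ge t/32\}.$$

**Lemma B.4.** *For each $z$, with probability at least $2/5$ the matrix $A$ has the following property. The list of every $(1+\epsilon)$-approximate solution contains at least $n/16$ spikes and at most $4097n$ cells in total.*

*Proof.* Write $A=T+N$, where $T$ contains the spikes and $N$ the other entries.

A given row has no spike with probability at most $(1-1/n)^n\le1/e$. By Markov's inequality, at least $n/4$ rows contain a spike with probability at least $1-4/(3e)>1/2$. Conditioned on the bijection, Lemma B.2 applies to $N$. Both conclusions therefore hold with probability at least $2/5$, and we assume that they do.

Let $(X,C)$ be $(1+\epsilon)$-approximate and put $Y=XC$. We bound its saving
$$\Delta=\|A\|_F^2-\|A-Y\|_F^2=2\langle A,Y\rangle-\|Y\|_F^2$$
from both sides.

*Lower bound.* Consider the $2q+1\le k$ centers $0,\pm te_1,\dots,\pm te_q$. Assign each row that contains a spike to the center matching one of its spikes, and assign the other rows to $0$. This shows that $\mathsf{OPT}\le\|A\|_F^2-nt^2/4$. Also $\mathsf{OPT}\le\|A\|_F^2\le nq+nt^2\le nd$, so $\epsilon\,\mathsf{OPT}\le5n\ln d$. Hence
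$$\Delta\ge nt^2/4-5n\ln d.\tag{1}$$

*Upper bound.* Lemma B.2 and the inequality $2ab\le2a^2+b^2/2$ give $2\langle N,Y\rangle\le16n\ln d+\|Y\|_F^2/2$. Therefore
$$\Delta\le16n\ln d+\sum_u\bigl(2T_uY_u-Y_u^2/2\bigr).\tag{2}$$
The summand for a cell $u$ is at most

- $2t^2$ for a spike in $L$;
- $t^2/16$ for a spike outside $L$;
- $-t^2/2048$ for any other cell in $L$;
- $0$ for all remaining cells.

Let $L$ contain $h$ spikes and $b$ other cells. Combine (1) and (2), use $21\ln d\le t^2/16$, and divide by $t^2$. The result is
$$\frac n8\le2h-\frac b{2048}.$$
Thus $h\ge n/16$ and $b\le4096h$. Since $h\le n$, we also have $|L|\le4097n$. $\blacksquare$

### B.3 Reduction from set disjointness

**Proof of Theorem 3.1.** Suppose that the algorithm uses $M$ bits of space. We build a protocol for disjointness with $m=nq-(n-1)$.

*The protocol.* Each player appends $n-1$ ones to their vector. We call these coordinates *decoys*. Using public coins, the players choose one uniformly random bijection $\pi$ from the $nq$ coordinates to the cells $[n]\times[q]$, and one independent uniform sign for each cell. Player $l$ uses these to turn their extended vector into an $n\times d$ matrix $A^{(l)}$, padded with zero columns.

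The stream consists of the entries of $A^{(1)}$ in row-major order, then those of $A^{(2)}$, and so on. It defines $A=\sum_lA^{(l)}$. The players simulate all $p$ passes, each writing the memory state on the blackboard at the end of their turn. This takes at most $ptM$ bits, after which everyone knows the output and its list $L$.

If $|L|>4097n$, they answer "disjoint". Otherwise, players 1 and 2 announce which cells of $L$ are nonzero in their own matrices, using $O(n)$ bits. They answer "intersecting" exactly when some non-decoy cell of $L$ is nonzero for both.

*Correctness.* On a disjoint instance there is no such cell, so the answer is always right.

On an intersecting instance, $A$ is a spiked matrix as in Definition B.3. With probability at least $\frac25\cdot\frac23$, it has the property in Lemma B.4 and the algorithm returns a $(1+\epsilon)$-approximate solution. This event and the list $L$ are determined by the stream and the algorithm's coins. Condition on any stream and coins for which the event occurs.

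The real intersection is still uniformly distributed among the $n$ spikes. Indeed, every extended vector equals $1$ on the real intersection and on every decoy. Permuting the images of these $n$ coordinates under $\pi$ therefore preserves the distribution of $\pi$ and changes no $A^{(l)}$.

It follows that $L$ contains the real intersection with conditional probability at least $1/16$. The protocol thus detects an intersection with probability at least
$$\tfrac25\cdot\tfrac23\cdot\tfrac1{16}=\tfrac1{60}.$$
Since the error is one-sided, a constant number of independent repetitions brings it below $\delta_0/2$.

*Space bound.* Fact B.1 now gives $ptM+O(n)=\Omega(m/t)=\Omega(nd/t)$. For large $d$, the $O(n)$ term can be absorbed, and so
$$M=\Omega\!\left(\frac{nd}{pt^2}\right)=\Omega\!\left(\frac{nd}{p\log d}\right).$$

Finally, to make every update nonnegative, each player adds $1$ to all entries of their matrix. This translates every input point by $(t,\dots,t)$. The players subtract that vector from the returned centers, and the argument is otherwise unchanged. $\blacksquare$
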